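\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[boxsize=1.1em,centertableaux]{ytableau}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pr}{pr}

\title[Standard monomial theory modulo Frobenius]{Standard monomial theory modulo Frobenius in every positive characteristic}
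\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every characteristic $p>0$, we construct a standard monomial basis for the coordinate ring of $2\times n$ matrices modulo the $p$-th powers of the variables. The basis is compatible with the powers of the ideal of minors, and we compute the characters of their successive quotients in all bidegrees. This proves a conjecture of Gao--Raicu--VandeBogert, known for $p=2$ by work of Casabella--Yu. We also find the composition multiplicities, which proves a second conjecture of Gao--Raicu--VandeBogert. The natural extension of the first conjecture fails for all higher Frobenius powers, and for three or more rows it holds exactly when $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

Standard monomial theory uses Young tableaux to describe determinantal ideals in a way that does not depend on the characteristic \cite[Ch.~3]{BCRV}. In characteristic $p$, the cohomology of line bundles on flag varieties involves truncated versions of Schur polynomials. This led Gao, Raicu and VandeBogert \cite[\S6]{GRV} to ask for a version of the theory in which the $p$-th powers of the variables vanish. Casabella and Yu \cite{CY} built such a theory for matrices with two rows when $p=2$. We build it for every prime.

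Let $\bk$ be algebraically closed of characteristic $p>0$. Give $R=\bk[x_1,\dots,x_n,y_1,\dots,y_n]$ the bigrading by degree in the $x_i$ and degree in the $y_i$, and let $I$ be the ideal generated by the minors $[i,j]=x_iy_j-x_jy_i$. Put
\[\ol R=R/(x_1^p,\dots,x_n^p,y_1^p,\dots,y_n^p),\qquad \ol I=I\ol R.\]
For $a\ge b\ge d\geq0$, the $\GL_n$-character of $(I^d/I^{d+1})_{(a,b)}$ is the Schur polynomial $s_{(a+b-d,d)}$. Following \cite{DW,Wal}, let $h^{(p)}_d$ be the sum of the monomials of degree $d$ in $t_1,\dots,t_n$ with all exponents less than $p$, and for any integers $a,b$ set
\[s^{(p)}_{(a,b)}=h^{(p)}_ah^{(p)}_b-h^{(p)}_{a+1}h^{(p)}_{b-1}.\]
According to \cite[Conjecture~6.1]{GRV}, the character of $(\ol I^d/\ol I^{d+1})_{(a,b)}$ should be $s^{(p)}_{(a+b-d,d)}$ when $a-b\ge p-1$. We compute this character with no restriction on $a-b$. Consider the finite sum
\[\vartheta_{(a,b)}=\sum_{k\in\Z}s^{(p)}_{(a+kp,\,b-kp)},\]
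and let $c_{(a,b)}$ be the part of $\vartheta_{(a,b)}$ supported on monomials with some exponent at least $p$.

\begin{theorem}\label{thm:char}
For every prime $p$ and all $a\ge b\ge d\ge0$,
\[\left[\left(\ol I^d/\ol I^{d+1}\right)_{(a,b)}\right]=
\begin{cases}
s^{(p)}_{(a+b-d,d)}&\text{if $a-d\ge p$ or $a+b-2d=p-1$},\\[6pt]
s^{(p)}_{(a+b-d,d)}-c_{(a+b-d,d)}&\text{otherwise.}
\end{cases}\]
In particular, \cite[Conjecture~6.1]{GRV} holds for every $p$.
\end{theorem}

For $p=2$ this recovers the main theorem of \cite{CY}; see Example~\ref{ex:p2}. We also obtain bases consisting of images of classical standard monomials $F_{T,a}$. They are indexed by the $p$-semistandard tableaux of \cite{GRV}. Both notions are recalled in \S\ref{sec:prelim}.

\begin{theorem}\label{thm:basis}
There is an explicit content-preserving injection $\Phi$ from $p$-semistandard to semistandard tableaux with at most two rows, with the following property. For $a\ge b\ge d\geq0$, let $T$ range over the $p$-semistandard tableaux of shapes $(a+b-e,e)$, $0\le e\le b$, for which $\Phi(T)$ has shape $(a+b-d,d)$. Then the classes of the elements $\ol F_{\Phi(T),a}$ form a basis of $(\ol I^d/\ol I^{d+1})_{(a,b)}$.
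\end{theorem}

The idea of turning a $p$-semistandard tableau into a semistandard one is due to \cite{CY}, and for $p=2$ our map $\Phi$ is theirs. Their proof establishes spanning through straightening relations special to characteristic two. We instead prove linear independence, using the action of $\SL_2$ on the rows of the matrix, for which $\ol R$ is a tilting module.

The coefficients of $\vartheta_{(a,b)}$ are, up to sign, Verlinde fusion multiplicities, expressed by the usual alternating sum \cite{AP}. Such multiplicities, and similar sums of truncated Schur polynomials, also govern the cohomology of the incidence correspondence in recent work of Kyomuhangi, Marangone, Raicu and Reed \cite{KMRR}.

\subsection{Modular representation theory of $\GL_n$}

The module $\ol R_{(a,b)}$ is the tensor product $T_p\Sym^a(\bk^n)\otimes T_p\Sym^b(\bk^n)$ of two truncated symmetric powers. Write $L_n(\lambda)$ for the simple module of highest weight $\lambda$, read as zero if $\lambda$ has more than $n$ parts. A partition is \emph{$p$-restricted} if $\lambda_i-\lambda_{i+1}<p$ for all $i$. By \cite[Conjecture~6.4]{GRV}, only $p$-restricted highest weights should occur among the composition factors of $\ol R_{(a,b)}$ when $a-b\ge p-1$. The case $p=2$ is proved in \cite{CY}. To our knowledge, both conjectures were open for all odd primes.

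Let $\kappa(a)$ be the partition of $a$ of the form $(p-1,\dots,p-1,r)$ with $0\le r<p-1$.

\begin{theorem}\label{thm:restricted}
If $a-b\ge p-1$, the composition factors of $\ol R_{(a,b)}$ are the nonzero modules $L_n(\kappa(a+b-e)+\kappa(e))$ with $0\le e\le b$. Their highest weights are $p$-restricted, so \cite[Conjecture~6.4]{GRV} holds for every $p$.
\end{theorem}

Theorem~\ref{thm:simples} gives the multiplicities, for all $a$ and $b$. Donkin and Geranios \cite{DG} determined which simple modules occur in some tensor product of a given number of truncated symmetric powers. Jing and Liu \cite[Proposition~6.6]{JL} identify the coefficients of restricted simple characters in truncated Schur functions with decomposition numbers of Specht modules. Conjecture~6.4 concerns the non-restricted factors in a fixed bidegree. Our way of obtaining simple $\GL_n$-modules from tilting multiplicities follows Donkin \cite{Don} and Mathieu--Papadopoulo \cite{MP}, who work with exterior algebras.

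\subsection{More rows and higher Frobenius powers}

In \cite[\S6]{GRV} the authors also raise the question of larger matrices. Let $\lambda$ be a partition with at most $m$ parts. In the coordinate ring of $m\times n$ matrices, the Schur module $\bfS_\lambda$ is spanned by products of minors, with one minor of the top $h$ rows for each column of $\lambda$ of height $h$. Thus $\bfS_{(a,b)}=I^b_{(a,b)}$. For a power $q>1$ of $p$, let $\ol\bfS{}^{(q)}_\lambda$ be its image modulo the $q$-th powers of the variables, and let $s^{(q)}_\lambda=\det(h^{(q)}_{\lambda_i-i+j})$. Call $\lambda$ \emph{$q$-spread} if consecutive nonzero parts differ by at least $q-1$.

\begin{theorem}\label{thm:limits}
Let $m\ge2$. The equality $[\ol\bfS{}^{(q)}_\lambda]=s^{(q)}_\lambda$ holds for all $n$ and all $q$-spread $\lambda$ with at most $m$ parts if and only if $q=2$ or $(m,q)=(2,p)$.
\end{theorem}

\subsection{Outline}
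In \S\ref{sec:prelim} we encode tableaux as paths and describe $\ol I^d$ as an $\SL_2$-module. This is all that Theorem~\ref{thm:char} requires. We define $\Phi$ in \S\ref{sec:construction}, and prove in \S\ref{sec:indep} that the resulting monomials are linearly independent. The four theorems above are proved in \S\ref{sec:main}.

\subsection{Notation}
\begin{itemize}
\item $G=\SL_2$, with natural module $W=\langle x,y\rangle$ and Frobenius twist $W^{(1)}=\langle x^p,y^p\rangle$. It acts on $R$ through $\langle x_i,y_i\rangle\cong W$.
\item $r^*=2p-2-r$, and $\ol m=\min(m,m^*)$ for an integer $0\le m\le 2p-2$.
\item A bar over an element or subspace of $R$ denotes its image in $\ol R$.
\item $R_\mu$ and $\ol R_\mu$ are the $\GL_n$-weight spaces of weight (or \emph{content}) $\mu$. We always assume that all $\mu_i\le2p-2$, since otherwise $\ol R_\mu=0$.
\item An index $i$ is \emph{heavy} if $\mu_i\ge p$, and $\mu$ is \emph{heavy} if it has a heavy index.
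\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Tableaux and paths}

Let $T$ be a tableau of shape $(N-d,d)$ with rows $\alpha_1\le\dots\le\alpha_{N-d}$ and $\beta_1\le\dots\le\beta_d$. It is \emph{semistandard} if $\alpha_i<\beta_i$ for $i\le d$. In that case its \emph{standard monomials} are
\[F_{T,a}=[\alpha_1,\beta_1]\cdots[\alpha_d,\beta_d]\,x_{\alpha_{d+1}}\cdots x_{\alpha_a}\,y_{\alpha_{a+1}}\cdots y_{\alpha_{N-d}},\qquad d\le a\le N-d.\]
The standard monomials with $d$ minors give a basis of $I^d/I^{d+1}$ \cite[Ch.~3]{BCRV}.

\begin{definition}[{\cite[Definition~6.2]{GRV}}]
The tableau $T$ is \emph{$p$-semistandard} if:
\begin{enumerate}
\item its columns weakly increase;
\item no entry occurs $p$ times in one row;
\item whenever a column contains $i$ twice, the entries $i$ weakly to its right in the first row and weakly to its left in the second row number at least $p$ in total.
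\end{enumerate}
\end{definition}

Call a triple of integers $(r,m,r')$ a \emph{triangle} if $r+m+r'$ is even and $|r-r'|\le m\le r+r'$. This condition is symmetric in the three entries and forces them to be nonnegative. A triangle is \emph{low} if $r+m+r'\le2p-4$, and \emph{high} otherwise. The entries of a low triangle are at most $p-2$.

A \emph{path} of content $\mu$ is a sequence $\pi=(\pi_0,\dots,\pi_n)$ with $\pi_0=0$ such that every $(\pi_{i-1},\mu_i,\pi_i)$ is a triangle. A \emph{$p$-path} of content $\mu$ is defined in the same way using the triples $(\pi_{i-1},\ol\mu_i,\pi_i)$. An index $i$ of a $p$-path is low or high according to its triangle, and the $p$-path is \emph{low} if all its indices are low. We write $\pi^{(i)}=(\pi_0,\dots,\pi_i)$ and $\mu^{(i)}=(\mu_1,\dots,\mu_i)$.

\begin{lemma}\label{lem:paths}
Let $u_i$ and $v_i$ count the entries $i$ in the first and second rows of $T$, and put $\mu_i=u_i+v_i$ and $\pi_i=\sum_{j\le i}(u_j-v_j)$. Then $T\mapsto\pi$ identifies semistandard tableaux of content $\mu$ with paths, and $p$-semistandard tableaux with $p$-paths. The row lengths of $T$ differ by $\pi_n$.
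\end{lemma}

\begin{proof}
The pair $(\mu,\pi)$ determines $u_i$ and $v_i$. These are nonnegative integers exactly when the parity condition holds and $|\pi_i-\pi_{i-1}|\le\mu_i$. The columns strictly increase exactly when $v_i\le\pi_{i-1}$ for all $i$, that is, when $\mu_i\le\pi_{i-1}+\pi_i$. This proves the first claim.

Condition (1) says that all $\pi_i\ge0$, and (2) says that $|\pi_i-\pi_{i-1}|\le\mu_i^*$. Given (1), some column contains $i$ twice exactly when $v_i>\pi_{i-1}$, and the number counted in (3) is then $\pi_{i-1}+u_i+1$. It is at least $p$ exactly when $\mu_i^*\le\pi_{i-1}+\pi_i$. So (3) says that $\ol\mu_i\le\pi_{i-1}+\pi_i$ for all $i$.
\end{proof}

From now on we identify tableaux of a given content with their paths.

\subsection{Representations of $\SL_2$}

All modules below are rational and finite-dimensional. Let $\nabla(r)=\Sym^rW$, let $\Delta(r)$ be its dual, and let $L(r)$ be the simple module of highest weight $r$. A module is \emph{good} if it has a filtration with factors of the form $\nabla(r)$, and \emph{tilting} if both it and its dual are good. Let $O_\ell M$ be the largest submodule of $M$ with all weights at most $\ell$. Its weight $\ell$ space is the space of highest weight vectors $H_\ell(M)=\Hom_G(\Delta(\ell),M)$.

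We use the following standard facts; see \cite[II.4, II.6, II.A, II.E]{Jan} and \cite{Don,DH}.
\begin{enumerate}
\item[(F1)] The module $\nabla(r)\otimes\nabla(m)$ is good, with one factor $\nabla(r')$ for each triangle $(r,m,r')$. Multiplication onto $\nabla(r+m)$ has good kernel. Tensor products and summands of good modules are good. If $M^*$ and $M'$ are good, then $\Ext^1_G(M,M')=0$.
\item[(F2)] The functors $O_\ell$ and $H_\ell$ preserve short exact sequences of good modules. For good $M$ there is a natural isomorphism $O_\ell M/O_{\ell-1}M\cong\nabla(\ell)\otimes H_\ell(M)$.
\item[(F3)] Tilting modules are direct sums of self-dual indecomposable modules $\TT(\ell)$ of highest weight $\ell$, and are determined by their characters. For $r\le p-1$ we have $L(r)=\nabla(r)=\Delta(r)=\TT(r)$. For $0\le r\le p-2$, the module $\TT(r^*)$ is uniserial with factors $L(r),L(r^*),L(r)$, and there is an exact sequence
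\begin{equation}\label{eq:T}
0\to L(r)\to\TT(r^*)\to\nabla(r^*)\to0.
\end{equation}
\item[(F4)] Call $r,r'$ \emph{linked} if $r'+1\equiv\pm(r+1)\pmod{2p}$. Every module decomposes naturally according to the linkage classes of its composition factors. We write $\pr_r$ for the projection to the class of $r$. For $r\le p-2$, this class is $r<r^*<r+2p<\cdots$.
\end{enumerate}

Call a module \emph{negligible} if it is a direct sum of modules $\TT(\ell)$ with $\ell\ge p-1$. Such a $\TT(\ell)$ is a summand of $L(p-1)\otimes W^{\otimes(\ell-p+1)}$. Since $L(p-1)$ is free over a unipotent subgroup of order $p$,
\begin{equation}\label{eq:dim}
\text{every summand of $L(p-1)\otimes M$ has dimension divisible by $p$.}
\end{equation}
Hence the tensor product of a negligible module and a tilting module is negligible. Multiplication gives $L(p-1)\otimes W^{(1)}\cong\nabla(2p-1)$, so
\begin{equation}\label{eq:twist}
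\text{$P\otimes W^{(1)}$ is good whenever $P$ is negligible.}
\end{equation}
The next lemma is well known (cf.~\cite{AP,DH}).

\begin{lemma}\label{lem:fusion}
Let $0\le r\le p-2$ and $0\le m\le p-1$.
\begin{enumerate}
\item We have $L(r)\otimes L(m)=P\oplus\bigoplus L(r')$, with the sum over low triangles $(r,m,r')$. Here $P$ is negligible, and its character is divisible by that of $L(p-1)$.
\item If $(r,m,r')$ is low, then $\pr_{r'}(-\otimes L(m))$ takes the sequence \eqref{eq:T} for $r$ to the sequence \eqref{eq:T} for $r'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The product is tilting, with weights less than $2p-2$. By (F3), the multiplicity of a summand $L(r')$ with $r'\le p-2$ is the multiplicity of $\nabla(r')$ minus that of $\nabla(r'^*)$. By (F1), this is $1$ if $(r,m,r')$ is a triangle with $r'^*>r+m$, that is, a low triangle, and is $0$ otherwise. The other summands are $L(p-1)$ and modules $\TT(p-1+c)$ with $1\le c\le p-1$. The character of the latter is $z^c+z^{-c}$ times the character $(z^p-z^{-p})/(z-z^{-1})$ of $L(p-1)$.

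(2) We have $r+m<r'^*$ and $r'<r^*-m\le r'^*\le r^*+m<r'+2p$. By (F1) and (F4), the outer terms go to $L(r')$ and $\nabla(r'^*)$. The middle term goes to a tilting module with the character of $\TT(r'^*)$.
\end{proof}

\subsection{Powers of the ideal of minors}

As a $G$-module, $R_\mu=\nabla(\mu_1)\otimes\dots\otimes\nabla(\mu_n)$. It has one factor $\nabla(\sigma_n)$ for each path $\sigma$. If $|\mu|=a+b$, its part of bidegree $(a,b)$ is its $G$-weight space of weight $a-b$. For $\ell=|\mu|-2d$ we have
\begin{equation}\label{eq:IO}
I^d\cap R_\mu=O_\ell R_\mu,\qquad (I^d/I^{d+1})_\mu\cong\nabla(\ell)\otimes H_\ell(R_\mu).
\end{equation}
Indeed, the minors are $G$-invariant, so $I^d\cap R_\mu\subset O_\ell R_\mu$, and both have dimension $\sum_{\sigma_n\le\ell}(\sigma_n+1)$.

To make the isomorphism explicit, let $\Pi$ be a product of $d$ minors and $f$ a monomial of bidegree $(u,v)$ with $u+v=\ell$. Obtain $f^+$ from $f$ by replacing each $y_i$ by $x_i$. Then
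\begin{equation}\label{eq:class}
\text{the class of $\Pi f$ in $I^d/I^{d+1}$ is $x^uy^v\otimes\Pi f^+$.}
\end{equation}
This holds because the $G$-map $W^{\otimes\ell}\to I^d/I^{d+1}$ which attaches the indices of $f$ to the tensor factors and multiplies by $\Pi$ factors through $\nabla(\ell)$.

For $p\le m\le2p-2$, the degree $m$ part of $\bk[x,y]/(x^p,y^p)$ has the character of $L(m^*)$. It is therefore isomorphic to $L(m^*)$, and we have an exact sequence
\begin{equation}\label{eq:trunc}
0\to W^{(1)}\otimes\nabla(m-p)\to\nabla(m)\to L(m^*)\to0.
\end{equation}
Thus $\ol R_\mu=L(\ol\mu_1)\otimes\dots\otimes L(\ol\mu_n)$ is tilting, with one factor $\nabla(\pi_n)$ for each $p$-path $\pi$. If $a\geq b$ and $|\mu|=a+b$, it follows that
\begin{equation}\label{eq:count}
\dim\big(\ol R_\mu\cap\ol R_{(a,b)}\big)=\#\{\text{$p$-paths $\pi$ of content $\mu$ with $\pi_n\ge a-b$}\}.
\end{equation}
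Since $[\ol R_{(a,b)}]=h^{(p)}_ah^{(p)}_b$, the coefficient of $t^\mu$ in $s^{(p)}_{(a,b)}$ counts the $p$-paths with $\pi_n=a-b$.

\begin{proposition}\label{prop:decomp}
There is a decomposition
\begin{equation}\label{eq:decomp}
\ol R_\mu=P_\mu\oplus\bigoplus_{\pi\text{ low}}L(\pi_n)
\end{equation}
with $P_\mu$ negligible. If $|\mu|=a+b$ and $0\le a-b\le p-2$, then the number of low $p$-paths with $\pi_n=a-b$ is the coefficient of $t^\mu$ in $\vartheta_{(a,b)}$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:fusion}(1) and induction on $n$ give \eqref{eq:decomp}, and show that the character of $L(p-1)$ divides that of $P_\mu$. For a character $\chi(z)$, let $\varepsilon(\chi)$ be the sum of the coefficients of $z^j$ in $(z-z^{-1})\chi$ over all $j\equiv a-b+1\pmod{2p}$. On the character of $\ol R_\mu$, this is the coefficient of $t^\mu$ in $\vartheta_{(a,b)}$. It vanishes on multiples of $(z^p-z^{-p})/(z-z^{-1})$. On $L(r)$ with $r\le p-2$, it equals $1$ if $r=a-b$ and $0$ otherwise.
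\end{proof}

The next two lemmas control the map $R_\mu\to\ol R_\mu$ on the two parts of \eqref{eq:decomp}.

\begin{lemma}\label{lem:lift}
If $P$ is negligible, then every $G$-map $P\to\ol R_\mu$ lifts to $R_\mu$.
\end{lemma}

\begin{proof}
Pass from $R_\mu$ to $\ol R_\mu$ by truncating one tensor factor at a time. By \eqref{eq:trunc}, each step is a surjection with kernel $W^{(1)}\otimes M$ for some good $M$, possibly zero. By self-duality of $P$, \eqref{eq:twist} and (F1),
\[\Ext^1_G(P,W^{(1)}\otimes M)=\Ext^1_G(\bk,P\otimes W^{(1)}\otimes M)=0.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:kill}
Let $M$ be good, $m\ge p$ and $0\le r\le p-2$. Every $G$-map $\phi:M\otimes\nabla(m)\to L(r)$ vanishes on $O_{r^*-1}(M\otimes\nabla(m))$.
\end{lemma}

\begin{proof}
By (F2) and (F4), $\pr_rO_{r^*-1}(M\otimes\nabla(m))$ is a direct sum of copies of $L(r)$. If $\phi$ is nonzero on it, then $\phi$ has a section. The surjection
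\[M\otimes L(p-1)\otimes\nabla(m-p+1)\to M\otimes\nabla(m)\]
has good kernel, so the section lifts through it by (F1). Then $L(r)$ is a summand of the module on the left, contrary to \eqref{eq:dim}.
\end{proof}

\begin{proposition}\label{prop:image}
If $\mu$ is heavy, then the image of $O_\ell R_\mu$ in $\ol R_\mu$ is
\[O_\ell P_\mu\oplus\bigoplus_{\pi\text{ low},\ \pi_n^*\le\ell}L(\pi_n).\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lift}, the inclusion of $P_\mu$ lifts to $R_\mu$, and so does each map $\TT(\pi_n^*)\twoheadrightarrow L(\pi_n)\subset\ol R_\mu$. Hence the image contains the stated module. Conversely, the projection of the image to $P_\mu$ lies in $O_\ell P_\mu$. Its projection to a summand $L(\pi_n)$ with $\pi_n^*>\ell$ is zero by Lemma~\ref{lem:kill}.
\end{proof}

\section{Construction of $p$-standard monomials}\label{sec:construction}

We turn a $p$-path into a path by applying the reflection $r\mapsto r^*$ to some of its entries. Note that $\mu_i$ is the reflection of $\ol\mu_i$ when $i$ is heavy.

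\begin{lemma}\label{lem:star}
Reflect some entries of a triangle, each of which is at most $p-1$. The result is a triangle, unless exactly one entry is reflected and the original triangle is low.
\end{lemma}

\begin{proof}
Parity is preserved. If only $r$ is reflected, then $|m-r'|\le r\le r^*$, and $r^*\le m+r'$ holds when $(r,m,r')$ is high. If $r$ and $m$ are reflected, then $|r^*-m^*|=|r-m|\le r'\le r+m\le r^*+m^*$. If all three entries are reflected, they all lie between $p-1$ and $2p-2$.
\end{proof}

Let $\pi$ be a $p$-path. An index $i$ is \emph{marked} if there is a heavy index $h\le i$ such that $h,h+1,\dots,i$ are all low. Define
\[\Psi(\pi)_i=\begin{cases}\pi_i^*&\text{if $i$ is marked},\\ \pi_i&\text{otherwise.}\end{cases}\]
This operation commutes with taking initial segments.

\begin{definition}\label{def:Phi}
We define $\Phi(\pi)$ in three cases.
\begin{enumerate}
\item If $n$ is unmarked, call $\pi$ \emph{general} and put $\Phi(\pi)=\Psi(\pi)$.
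\item If $n$ is marked and $\pi$ is low, call $\pi$ \emph{exceptional} and put $\Phi(\pi)=\Psi(\pi)$.
\item If $n$ is marked and $\pi$ is not low, call $\pi$ \emph{terminal}. Let $j$ be the last high index and $k$ the last heavy index, so that $j<k$ and $\pi_j\le p-2$. Put
\[\Phi(\pi)=\big(\Psi(\pi)_0,\dots,\Psi(\pi)_{j-1},\ \pi_j^*,\dots,\pi_{k-1}^*,\ \pi_k,\dots,\pi_n\big).\]
\end{enumerate}
\end{definition}

Thus $\Phi$ changes the shape only in the exceptional case, where it lengthens the first row. For $p=2$, the reflections are the swaps of \cite[\S3]{CY}, and the exceptional tableaux are the nonempty ones with two equal rows.

For terminal $\pi$ we will also use
\[\widetilde\pi=(\pi_0,\dots,\pi_{j-1},\pi_j^*,\dots,\pi_{k-1}^*).\]
By Lemma~\ref{lem:star}, this is a $p$-path of content $\mu^{(k-1)}$. Its indices $j,\dots,k-1$ are high, since the corresponding entries are at least $p$. Hence
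\begin{equation}\label{eq:tilde}
\Phi(\pi)^{(k-1)}=\Psi(\widetilde\pi).
\end{equation}

\begin{proposition}\label{prop:inj}
The maps $\Psi$ and $\Phi$ are injections from $p$-paths of content $\mu$ to paths of content $\mu$.
\end{proposition}

\begin{proof}
For $\sigma=\Psi(\pi)$ or $\Phi(\pi)$, the triple $(\sigma_{i-1},\mu_i,\sigma_i)$ arises from $(\pi_{i-1},\ol\mu_i,\pi_i)$ by reflecting entries that are at most $p-2$. At a low index, the number of reflected entries is $0$, $2$ or $3$. So $\sigma$ is a path by Lemma~\ref{lem:star}.

An index $i$ is marked exactly when $\Psi(\pi)_i>\pi_{i-1}+\ol\mu_i$. We can therefore recover $\pi$ from $\Psi(\pi)$ one entry at a time, and $\Psi$ is injective.

Now let $\pi$ be terminal. If $\Phi(\pi)=\Psi(\rho)$, then $\rho^{(k-1)}=\widetilde\pi$ by \eqref{eq:tilde}. Since $k$ is low for $\pi$,
\[\rho_k\le\Psi(\rho)_k=\pi_k<\pi_{k-1}^*-\ol\mu_k=\rho_{k-1}-\ol\mu_k,\]
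which is impossible for a $p$-path. So $\Phi(\pi)$ is not in the image of $\Psi$.

It remains to recover a terminal $\pi$ from $\Phi(\pi)$. The content determines $k$, and \eqref{eq:tilde} determines $\widetilde\pi$. The inequality $\widetilde\pi_{i-1}+\widetilde\pi_i\le2p-2+\ol\mu_i$ holds for $i=j$, because $\pi_{j-1}-\pi_j\le\ol\mu_j$. It fails for $j<i<k$, because these indices are low for $\pi$. This determines $j$, and hence $\pi$.
\end{proof}

\begin{definition}
Let $a\ge b\ge d\geq0$. The \emph{$p$-standard monomials} of type $(a,b,d)$ are the elements $\ol F_{\Phi(\pi),a}\in\ol I^d_{(a,b)}$, indexed by the $p$-paths $\pi$ of contents $\mu$ such that
\[|\mu|=a+b,\qquad \pi_n\ge a-b,\qquad \Phi(\pi)_n=a+b-2d.\]
\end{definition}

\begin{example}
Let $p=3$ and $\mu=(3,1,1,3)$, so that $\ol\mu=(1,1,1,1)$. Here are a general, an exceptional and a terminal $p$-path, in that order, with their images under $\Phi$.
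\begin{align*}
(0,1,0,1,2)&\mapsto(0,3,4,3,2)&\ytableaushort{11344,124}&\mapsto\ytableaushort{11124,344}\\[4pt]
(0,1,0,1,0)&\mapsto(0,3,4,3,4)&\ytableaushort{1134,1244}&\mapsto\ytableaushort{111244,34}\\[4pt]
(0,1,2,1,0)&\mapsto(0,3,2,3,0)&\ytableaushort{1124,1344}&\mapsto\ytableaushort{1113,2444}
\end{align*}
There are two $3$-semistandard tableaux of this content and shape $(4,4)$. Only the terminal one gives a monomial of type $(4,4,4)$, namely $[1,2][1,4]^2[3,4]$.
\end{example}

\section{Linear independence of $p$-standard monomials}\label{sec:indep}

This section is devoted to the following result.

\begin{theorem}\label{thm:indep}
The $p$-standard monomials of type $(a,b,d)$ are linearly independent modulo $\ol I^{d+1}$.
\end{theorem}

We fix a content $\mu$, filter $R_\mu$ by the lexicographic order on paths, and treat the three cases of Definition~\ref{def:Phi} in turn.

\subsection{The lexicographic filtration}

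For each path $\sigma$ of content $\mu^{(i)}$ we define submodules $A^-_\sigma\subset A_\sigma\subset R_{\mu^{(i)}}$ with $A_\sigma/A^-_\sigma\cong\nabla(\sigma_i)$. For $i=0$ they are $0\subset\bk$. For $i>0$, put $\sigma'=\sigma^{(i-1)}$, and let $A_\sigma$ and $A^-_\sigma$ be the preimages of $O_{\sigma_i}$ and $O_{\sigma_i-1}$ under
\[A_{\sigma'}\otimes\nabla(\mu_i)\twoheadrightarrow\nabla(\sigma_{i-1})\otimes\nabla(\mu_i).\]
By (F1), (F2) and induction, the $A_\sigma$ form a good filtration of $R_{\mu^{(i)}}$ that increases in the lexicographic order, and $A^-_\sigma$ is the term preceding $A_\sigma$. The definition also gives
\begin{equation}\label{eq:H}
H_{\sigma_i}(A_\sigma)=H_{\sigma_i}(A_{\sigma'}\otimes\nabla(\mu_i)),\qquad
H_{\sigma_i}(A^-_\sigma)=H_{\sigma_i}(A^-_{\sigma'}\otimes\nabla(\mu_i)).
\end{equation}

\begin{lemma}\label{lem:lex}
As $a$ varies, the standard monomials $F_{\sigma,a}$ lie in $A_\sigma$ and give a basis of $A_\sigma/A^-_\sigma$.
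\end{lemma}

\begin{proof}
View $\nabla(\sigma_{i-1})\otimes\nabla(\mu_i)$ as a space of forms in $x,y,x_i,y_i$. Let $\delta=xy_i-yx_i$, and let $v$ be the number of entries $i$ in the second row of $\sigma$. By \eqref{eq:IO} and \eqref{eq:class} for two columns, $O_{\sigma_i}$ consists of the multiples of $\delta^v$, and its map onto $\nabla(\sigma_i)$ is $\delta^vg\mapsto g(x,y,x,y)$.

Let $f$ be the product of the minors given by the columns of $\sigma$ of height two and of one variable, $x_\alpha$ or $y_\alpha$, for each column of height one with entry $\alpha$. We claim that $f\in A_\sigma$, and that its image in $\nabla(\sigma_i)$ is obtained by deleting the minors and erasing the subscripts. Expand the $v$ minors involving $i$ and apply the claim for $\sigma'$. This shows that $f$ lies in $A_{\sigma'}\otimes\nabla(\mu_i)$ and maps to $\delta^vg$, where $g$ is the product of the remaining variables with the subscripts less than $i$ erased. The claim follows by induction, and it implies the lemma.
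\end{proof}

Put $Q_\sigma=\ol A_\sigma/\ol A{}^-_\sigma$. This is a quotient of $\nabla(\sigma_i)$.

\subsection{Case (1): general paths}

The next proposition applies to all $p$-paths. For general $\pi$, it shows that the surjection $\nabla(\pi_n)\to Q_{\Phi(\pi)}$ is an isomorphism.

\begin{proposition}\label{prop:Q}
Let $\pi$ be a $p$-path of content $\mu^{(i)}$ with $i\ge1$, and let $\sigma=\Psi(\pi)$. Then $Q_\sigma\cong\nabla(\pi_i)$. If $i$ is unmarked, then the map
\[\ol A_{\sigma'}\otimes L(\ol\mu_i)\to M:=Q_{\sigma'}\otimes L(\ol\mu_i)\]
sends $\ol A_\sigma$ into $O_{\pi_i}M$ and $\ol A{}^-_\sigma$ into $O_{\pi_i-1}M$, and induces $Q_\sigma\cong O_{\pi_i}M/O_{\pi_i-1}M$.
\end{proposition}

\begin{proof}
Put $r=\pi_{i-1}$, $u=\sigma_{i-1}$ and $m=\mu_i$. By induction $Q_{\sigma'}\cong\nabla(r)$; for $i=1$ both are $\bk$. By construction, $Q_\sigma=\phi(O_{\sigma_i})/\phi(O_{\sigma_i-1})$ for the surjection
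\[\phi:\nabla(u)\otimes\nabla(m)\to M=\nabla(r)\otimes L(\ol m).\]

If $u=r$ and $m\le p-1$, then $i$ is unmarked and $\phi$ is an isomorphism, so the assertions hold.

If $r\ge p-1$ and $m\ge p$, then $u=r$ and $i$ is unmarked. The Koszul complex of $x^p,y^p$ in degree $r+p\ge2p-1$ is an exact sequence
\[0\to\nabla(r-p)\to\nabla(r)\otimes W^{(1)}\to\nabla(r+p)\to0,\]
where $\nabla(-1)=0$. By \eqref{eq:trunc}, the kernel of $\phi$ is therefore good. So $\phi(O_\ell)=O_\ell M$ for all $\ell$, and the assertions hold.

In the remaining cases, $r\le p-2$ and the content $(u,m)$ is heavy, so $i$ is marked exactly when it is low. A surjection $\nabla(u)\to L(r)$ is unique up to a scalar, so we may identify $\phi$ with $R_{(u,m)}\to\ol R_{(u,m)}$. Proposition~\ref{prop:image} gives
\[\phi(O_\ell)=O_\ell P\oplus\bigoplus_{(r,\ol m,r')\text{ low},\ r'^*\le\ell}L(r'),\]
where $P$ has one factor $\nabla(r')$ for each high triangle $(r,\ol m,r')$. The weights of $P$ are at most $r+\ol m$, whereas $r'^*>r+\ol m$ for every low triangle. If $i$ is high, the quotient at $\ell=\pi_i$ is therefore the factor $\nabla(\pi_i)$ of $P$. If $i$ is low, the quotient at $\ell=\pi_i^*$ is $L(\pi_i)=\nabla(\pi_i)$.
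\end{proof}

\subsection{Case (2): exceptional paths}

\begin{lemma}\label{lem:exc}
Let $\pi$ be exceptional and $\sigma=\Phi(\pi)$. The quotient map $\ol A_\sigma\to Q_\sigma\cong L(\pi_n)$ extends to a $G$-map $\rho:\ol R_\mu\to L(\pi_n)$ that kills the image of $O_{\sigma_n-1}R_\mu$.
\end{lemma}

\begin{proof}
We construct an extension $\rho_i$ for each initial segment $\sigma^{(i)}$, starting from the identity of $\bk$. Set $\rho_i=\pr_{\pi_i}\circ(\rho_{i-1}\otimes1)$. The map $\rho_{i-1}\otimes1$ identifies $Q_{\sigma^{(i)}}\cong L(\pi_i)$ with a subquotient of $L(\pi_{i-1})\otimes L(\ol\mu_i)$. By Lemma~\ref{lem:fusion}(2), the whole component of this tensor product in the class of $\pi_i$ is one copy of $L(\pi_i)$. So $\rho_i$ kills $\ol A{}^-_{\sigma^{(i)}}$ and induces an isomorphism $Q_{\sigma^{(i)}}\cong L(\pi_i)$.

Take $\rho=\rho_n$. As $\mu$ is heavy and $\sigma_n=\pi_n^*$, the last assertion is Lemma~\ref{lem:kill}.
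\end{proof}

\subsection{Case (3): terminal paths}

\begin{lemma}\label{lem:term}
Let $\pi$ be terminal and $\sigma=\Phi(\pi)$. Then $H_{\pi_n}(A_\sigma)$ and $H_{\pi_n}(A^-_\sigma)$ have different images in $\ol R_\mu$.
\end{lemma}

\begin{proof}
Let $j<k$ be as in Definition~\ref{def:Phi}. Write $A_i,A_i^-,Q_i$ for the modules attached to $\sigma^{(i)}$. By \eqref{eq:tilde}, Proposition~\ref{prop:Q} applies to $\sigma^{(i)}=\Psi(\widetilde\pi^{(i)})$ for $i<k$.

\smallskip
\noindent\textbf{Step 1.} \emph{For $j\le i<k$ there is a surjection $\theta_i:\ol A_i\to\TT(\pi_i^*)$ that sends $\ol A{}^-_i$ into the socle $L(\pi_i)$.}

First let $i=j$. Put $r=\pi_{j-1}$, $m=\ol\mu_j$ and $u=\pi_j$. Both $(r,m,u)$ and $(r,m,u^*)$ are triangles, so $Y=\pr_uO_{u^*}(\nabla(r)\otimes\nabla(m))$ is an extension
\[0\to L(u)\to Y\to\nabla(u^*)\to0.\]
We claim that it does not split. Put $v=(r+m-u^*)/2$ and $c=p-1-u$. The space $H_{u^*}(Y)$ is spanned by $\xi=\delta^vx^{r-v}x_j^{m-v}$, where $\delta=xy_j-yx_j$. The lowering operator $E$ in the Lie algebra of $G$ acts as $y\partial_x+y_j\partial_{x_j}$ and kills $\delta$. Since $v+c=(r+m-u)/2\le m$, we have $c\le m-v\le p-1$. The coefficient of $x^{r-v}x_j^{m-v-c}y_j^c$ in $\delta^{-v}E^c\xi$ is $(m-v)!/(m-v-c)!$, so $E^c\xi\ne0$. In $\nabla(u^*)$, on the other hand, $E^cx^{u^*}=0$ because $u^*-c+1=p$. This proves the claim.

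By (F1), the map $\TT(u^*)\to\nabla(u^*)$ lifts to $Y$. The lift is nonzero on the socle, since otherwise it would split the extension. Hence $Y\cong\TT(u^*)$. Let $\theta_j:\ol A_j\to Y$ be the map of Proposition~\ref{prop:Q} followed by $\pr_u$. It sends $\ol A{}^-_j$ into the socle and is surjective modulo the socle. As $Y$ is uniserial, it is surjective.

For $j<i<k$, let $\theta_i$ be the restriction to $\ol A_i$ of $\pr_{\pi_i}\circ(\theta_{i-1}\otimes1)$. Its target is $\TT(\pi_i^*)$ by Lemma~\ref{lem:fusion}(2). Modulo the socle, $\theta_{i-1}$ is the quotient map onto $Q_{i-1}\cong\nabla(\pi_{i-1}^*)$. So modulo the socle, $\theta_i$ is the map of Proposition~\ref{prop:Q} followed by $\pr_{\pi_i}$. That map kills $\ol A{}^-_i$ and is onto $\nabla(\pi_i^*)$, which completes Step~1.

\smallskip
\noindent\textbf{Step 2.} \emph{The conclusion of the lemma holds for $\sigma^{(k)}$.}

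Now put $u=\pi_k$ and $P=\TT(\pi_{k-1}^*)$, and consider
\[\theta:A_{k-1}\otimes\nabla(\mu_k)\to\ol A_{k-1}\otimes L(\ol\mu_k)\xrightarrow{\theta_{k-1}\otimes1}P\otimes L(\ol\mu_k)\xrightarrow{\pr_u}\TT(u^*).\]
The value of $\theta$ on an element depends only on its image in $\ol R$. It therefore suffices to show that $\theta$ kills $H_u(A^-_k)$ but not $H_u(A_k)$.

By Lemma~\ref{lem:fusion}(2), $\theta$ sends $A^-_{k-1}\otimes\nabla(\mu_k)$ into $L(u)$. Since $A^-_{k-1}$ is good and $\mu_k\ge p$, Lemma~\ref{lem:kill} and \eqref{eq:H} show that $\theta$ kills $H_u(A^-_k)$.

By (F1), the surjection $P\to\nabla(\pi_{k-1}^*)=A_{k-1}/A^-_{k-1}$ lifts to $\iota:P\to A_{k-1}$. The composite $P\to A_{k-1}\to\ol A_{k-1}\to P$ is surjective modulo the socle, so it is an automorphism. Up to this automorphism, $\theta\circ(\iota\otimes1)$ is
\[P\otimes\nabla(\mu_k)\to P\otimes L(\ol\mu_k)\to\TT(u^*).\]
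The first map is a surjection with good kernel, by \eqref{eq:trunc} and \eqref{eq:twist}, and the second is a split surjection. Both are thus surjective on $H_u$. As $H_u(\TT(u^*))\ne0$, it follows from \eqref{eq:H} that $\theta$ does not kill $H_u(A_k)$.

\smallskip
\noindent\textbf{Step 3.} \emph{For $i>k$, the conclusion passes from $\sigma^{(i-1)}$ to $\sigma^{(i)}$.}

Here $i$ is low and not heavy, so $\nabla(\mu_i)=L(\mu_i)$ is unaffected by truncation. By Lemma~\ref{lem:fusion}(1), $L(\pi_{i-1})$ is a summand of $L(\pi_i)\otimes L(\mu_i)$. Hence $H_{\pi_{i-1}}(M)$ is a direct summand of
\[\Hom_G(L(\pi_i)\otimes L(\mu_i),M)\cong H_{\pi_i}(M\otimes L(\mu_i)),\]
naturally in $M$. Apply this to $A^-_{i-1}\to A_{i-1}\to\ol R_{\mu^{(i-1)}}$. By \eqref{eq:H}, the two images at index $i$ differ in this summand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Put $\ell=a+b-2d$. Suppose that $f=\sum\gamma_\tau F_{\tau,a}$ is a nontrivial combination with $\ol f\in\ol I^{d+1}$, where $\tau$ ranges over the relevant paths $\Phi(\pi)$ of one content $\mu$. These paths are distinct by Proposition~\ref{prop:inj}. Let $\sigma=\Phi(\pi)$ be the lexicographically largest one with $\gamma_\sigma\ne0$. By Lemma~\ref{lem:lex}, the standard monomials of all smaller paths lie in $A^-_\sigma$.

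Suppose that $\pi$ is exceptional. Lemma~\ref{lem:exc} and \eqref{eq:IO} give $0=\rho(\ol f)=\gamma_\sigma\rho(\ol F_{\sigma,a})$. But $a-b\le\pi_n$, so the surjection $\nabla(\pi_n^*)\to L(\pi_n)$ is injective in weight $a-b$. Hence $\rho(\ol F_{\sigma,a})\ne0$, a contradiction.

Otherwise $\pi_n=\ell$. Let $g=\sum\gamma_\tau F_{\tau,a+b-d}\in H_\ell(R_\mu)$. By \eqref{eq:class} and naturality in (F2), the class of $\ol f$ in $O_\ell\ol R_\mu/O_{\ell-1}\ol R_\mu$ is $x^{a-d}y^{b-d}\otimes\ol g$. This class is zero, so $\ol g=0$. Since $H_\ell(A_\sigma)=H_\ell(A^-_\sigma)\oplus\bk g$, the spaces $H_\ell(A_\sigma)$ and $H_\ell(A^-_\sigma)$ have the same image in $\ol R_\mu$. This contradicts Proposition~\ref{prop:Q} if $\pi$ is general, and Lemma~\ref{lem:term} if $\pi$ is terminal.
\end{proof}

\section{Proofs of main results and further directions}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
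Fix $a\geq b$. A $p$-path with $|\mu|=a+b$ and $\pi_n\ge a-b$ satisfies $\Phi(\pi)_n\ge a-b$, so it indexes a $p$-standard monomial of type $(a,b,d)$ for exactly one $d\le b$. By \eqref{eq:count}, the total number of these monomials is
\[\dim\ol R_{(a,b)}=\sum_{d=0}^b\dim\big(\ol I^d/\ol I^{d+1}\big)_{(a,b)}.\]
Each of the independent families in Theorem~\ref{thm:indep} must therefore be a basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Put $\ell=a+b-2d$, and compare the coefficients of $t^\mu$ for $|\mu|=a+b$. Let $K$ be the number of $p$-paths ending at $\ell$, which is the coefficient in $s^{(p)}_{(a+b-d,d)}$. If $\mu$ is not heavy, then $R_\mu=\ol R_\mu$ and both sides have coefficient $K$.

Suppose that $\mu$ is heavy. Let $V_r$ be the number of low $p$-paths ending at $r$, so that $V_r=0$ unless $0\le r\le p-2$. By \eqref{eq:IO} and Proposition~\ref{prop:image},
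\begin{equation}\label{eq:gr}
\big(\ol I^d/\ol I^{d+1}\big)_\mu\cong\nabla(\ell)^{\oplus(K-V_\ell)}\oplus L(\ell^*)^{\oplus V_{\ell^*}}.
\end{equation}
We need the dimension of the weight $a-b$ space. We always have $a-b\le\ell$, while $a-b\le\ell^*$ exactly when $a-d\le p-1$. If $a-d\ge p$, then also $\ell\ge p$, and the dimension is $K$. If $a-d\le p-1$, then $\ell\le2p-2$, and the dimension is $K-V_\ell+V_{\ell^*}$.

The identity $s^{(p)}_{(u,v)}=-s^{(p)}_{(v-1,u+1)}$ gives
\[\vartheta_{(u,v)}=-\vartheta_{(v-1+p,\,u+1-p)},\]
and this substitution replaces $u-v$ by $(u-v)^*$. Together with Proposition~\ref{prop:decomp}, it shows that the coefficient of $t^\mu$ in $\vartheta_{(a+b-d,d)}$ is $V_\ell-V_{\ell^*}$ whenever $0\le\ell\le2p-2$. This number is zero for $\ell=p-1$, and the formula follows.

Finally, if $a-b\ge p-1$, then either $a-d\ge p$, or $d=b$ and $\ell=p-1$.
\end{proof}

\begin{example}\label{ex:p2}
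Let $p=2$ and $a\ge1$. The second case of Theorem~\ref{thm:char} occurs only for $a=b=d$ and $a=b=d+1$. A low $2$-path has all $\mu_i\in\{0,2\}$, so
\[c_{(a,a)}=\vartheta_{(a,a)}=\sum_{j=0}^a(-1)^js^{(2)}_{(a+j,a-j)},\qquad c_{(a+1,a-1)}=-c_{(a,a)}.\]
Substituting gives the two special formulas of \cite[Theorem~1.1]{CY}.
\end{example}

\subsection{Simple modular representations}

Fix $N$, and let $X$ be the part of $\ol R$ of total degree $N$. For $\ell=N-2e\ge0$ with $e\geq0$, let $D_\ell$ be the quotient of $\Hom_G(\TT(\ell),X)$ by the subspace of maps that are not split injections. It is a $\GL_n$-module, and the dimension of its weight $\mu$ space is the multiplicity of $\TT(\ell)$ as a summand of $\ol R_\mu$. So for $a\ge b$ with $a+b=N$,
\begin{equation}\label{eq:mult}
[\ol R_{(a,b)}]=\sum_\ell\dim\TT(\ell)_{a-b}\cdot[D_\ell],\qquad
s^{(p)}_{(a,b)}=\sum_\ell\big(\TT(\ell):\nabla(a-b)\big)\,[D_\ell].
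\end{equation}
The coefficients are known \cite{Don,TW}. If $\ell+1=\sum_{i=0}^j\ell_ip^i$ in base $p$ with $\ell_j\ne0$, then $(\TT(\ell):\nabla(r))$ is $1$ when $r+1=\ell_jp^j\pm\ell_{j-1}p^{j-1}\pm\dots\pm\ell_0$ for some choice of signs, and is $0$ otherwise. It remains to decompose the $D_\ell$.

Let $v_{N,r}$ be the sum of $t^\mu$ over all low $p$-paths that end at $r$ and have a non-heavy content $\mu$ with $|\mu|=N$. These Verlinde polynomials are known to be simple characters when nonzero \cite{MP,KMRR}; the proof below recovers this.

\begin{theorem}\label{thm:simples}
Let $\ell=N-2e$ be as above.
\begin{enumerate}
\item If $\ell\ge p-1$, then $D_\ell\cong L_n(\kappa(N-e)+\kappa(e))$, and this highest weight is $p$-restricted.
\item If $\ell\le p-2$, put $r_j=\ell$ for even $j$ and $r_j=p-2-\ell$ for odd $j$. Then
\[[D_\ell]=\sum_{j\ge0}e_j(t_1^p,\dots,t_n^p)\,v_{N-jp,\,r_j},\]
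where $e_j$ is the elementary symmetric polynomial. Each nonzero term is a simple character, and it is $p$-restricted exactly when $j=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
All characters involved, including the simple ones \cite[\S6.5]{Gre}, are compatible with setting variables to zero. So we may assume $n\ge N$. Let $\omega=(1^N,0^{n-N})$. A simple polynomial module of degree $N$ is $p$-restricted exactly when its weight $\omega$ space is nonzero \cite[\S6.4]{Gre}.

Let $S\subset\End_G(X)$ be the span of the operators from $\GL_n$. It contains the weight projections and the operators of all $n\times n$ matrices. Let $J\subset S$ be the two-sided ideal generated by the projection onto $X_\omega=W^{\otimes N}$. The algebra $\End_G(X_\omega)$ is spanned by permutations of the factors \cite[Theorem~4.1]{DP}, so it lies in $J$. So do the multiplication maps $X_\omega\to X_\mu$ and the polarization maps $X_\mu\to X_\omega$. On one tensor factor, polarization sends $x^uy^v$, with $u,v<p$, to $u!\,v!$ times the sum of all words with $u$ letters $x$ and $v$ letters $y$. It is thus injective, and under $W\cong W^*$ it has the same image as the dual of multiplication.

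Let $P$ be negligible. The map $W^{\otimes N}\to R_\mu$ has good kernel by (F1). With Lemma~\ref{lem:lift}, this shows that every $G$-map $P\to X_\mu$ factors through multiplication. Dually, every $G$-map $X_\mu\to P$ factors through polarization. Hence $J$ contains every $G$-endomorphism of $X$ that factors through $P$.

(1) The endomorphisms factoring through $\TT(\ell)$ span $\End_\bk(D_\ell)$. So if $D_\ell\ne0$, it is simple and $JD_\ell\ne0$, which means that it is $p$-restricted.

The highest $G$-weight of $X_\mu$ is $\sum\ol\mu_i=N-2\sum\max(\mu_i-p+1,0)$. Every weight $\mu$ of $D_\ell$ therefore satisfies $\sum\max(\mu_i-p+1,0)\le e$, and so
\[\mu_1+\dots+\mu_i\le\min\{N,\ i(p-1)+e,\ 2i(p-1)\}.\]
The right side is $\nu_1+\dots+\nu_i$ for $\nu=\kappa(N-e)+\kappa(e)$. Since $N-e\ge e+p-1$, we have $\kappa(N-e)_i=p-1$ whenever $\kappa(e)_i>0$. Thus $X_\nu$ has highest $G$-weight $\ell$, and has $\TT(\ell)$ as a summand. So $D_\ell$ is nonzero with highest weight $\nu$.

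(2) If $\mu$ is not heavy, polarization followed by multiplication is the nonzero scalar $\prod\mu_i!$ on $X_\mu$. So $J$ contains all $G$-maps between non-heavy weight spaces. If $\mu$ is heavy, a map $X_\omega\to X_\mu$ coming from $S$ factors through $R_\mu$, and induces zero on $D_\ell$ by Lemma~\ref{lem:kill}. Hence $JD_\ell$ is the sum of the non-heavy weight spaces of $D_\ell$, and $J$ induces all of its linear endomorphisms. Its character $v_{N,\ell}$ is therefore zero or simple and $p$-restricted. This holds in every degree, so Steinberg's tensor product theorem \cite[II.3.17]{Jan} gives the assertions about the individual terms.

To prove the formula, note that applying $r\mapsto p-2-r$ to two entries of a low triangle gives a low triangle. Given a low $p$-path, subtract $p$ from each heavy $\mu_i$, which replaces $\ol\mu_i$ by $p-2-\ol\mu_i$. Also replace $\pi_i$ by $p-2-\pi_i$ whenever an odd number of the indices $1,\dots,i$ are heavy. For a fixed set of $j$ heavy indices, this is a bijection from the low $p$-paths ending at $\ell$ to those counted by $v_{N-jp,r_j}$. Now apply \eqref{eq:decomp}.
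\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:restricted}]
In the first formula of \eqref{eq:mult}, the coefficient of $[D_\ell]$ is nonzero exactly when $\ell\ge a-b$. If $a-b\geq p-1$, then Theorem~\ref{thm:simples}(1) applies to all such $\ell$.
\end{proof}

Theorem~\ref{thm:simples} also explains the correction in Theorem~\ref{thm:char}. For $0\le a-b\le p-2$, the polynomial $c_{(a,b)}$ is the sum of the non-restricted simple constituents of $s^{(p)}_{(a,b)}$.

\subsection{More rows and higher Frobenius powers}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
For $(m,q)=(2,p)$, the equality is clear if $\lambda$ has at most one part, and otherwise it is Theorem~\ref{thm:char} with $d=b$. Three cases remain.

\smallskip
\noindent\textbf{Case (1): $q=2$.} We may assume $n\ge N=|\lambda|$; let $\omega=(1^N,0^{n-N})$. Modulo the squares of the variables $z_{ij}$, the coordinate ring is $\bigwedge(\bk^m\otimes\bk^n)$, which is a tilting $\GL_m$-module \cite{Don}. By the dual Cauchy identity, its space $H$ of $\GL_m$-highest weight vectors of weight $\lambda$ has character $s_{\lambda^\dagger}=s^{(2)}_\lambda$, where $\lambda^\dagger$ is the transpose partition. The vector $\prod_iz_{i1}\cdots z_{i\lambda_i}\in H$ generates the Weyl module of highest weight $\lambda^\dagger$ in $\bigotimes_i\bigwedge^{\lambda_i}\bk^n$ \cite[Ch.~5]{Gre}. By characters, $H$ equals this Weyl module, so it has simple head $L_n(\lambda^\dagger)$.

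No nonzero polynomial of content $\omega$ vanishes modulo squares. So the submodule $\ol\bfS{}^{(2)}_\lambda\subset H$ contains all of $H_\omega$: both weight spaces have dimension the number of standard tableaux of shape $\lambda$. As $\lambda$ has distinct parts, $\lambda^\dagger$ is $2$-restricted, and the head of $H$ has a nonzero weight $\omega$ space. Hence $\ol\bfS{}^{(2)}_\lambda=H$.

\smallskip
\noindent\textbf{Case (2): $q>p$.} Take $n=2$ and the $q$-spread partition $\lambda=(2q-2,p)$. Then $\bfS_\lambda$ consists of the products of $[1,2]^p=x_1^py_2^p-x_2^py_1^p$ with forms of degree $2q-2-p$ in $x_1,x_2$. Its image lies in the span of the two monomials $(x_1x_2)^{q-1}y_i^p$. However, $s^{(q)}_\lambda=(t_1t_2)^{q-1}h^{(q)}_p$ has $p+1>2$ terms.

\smallskip
\noindent\textbf{Case (3): $q=p$ is odd and $m\ge3$.} Take $n=4$, $\mu=(p,p,p,p)$ and the $p$-spread partition
\[\lambda=(a,b,1)=(3p-2,\ p+1,\ 1).\]
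Write $z_i$ for the variables in the third row. The substitution $z_i\mapsto y_i$ gives surjections
\[\partial:\bigoplus_iz_iI^b_{(a,b)}\to I^b_{(a,b+1)},\qquad
\ol\partial:\bigoplus_iz_i\ol I^b_{(a,b)}\to\ol I^b_{(a,b+1)}.\]
We have $\bfS_\lambda\subset\ker\partial$, and so $\ol\bfS{}^{(p)}_\lambda\subset\ker\ol\partial$. Since $a-(b+1)=2p-4\ge p-1$, Theorem~\ref{thm:char} gives
\[[\ker\ol\partial]=h^{(p)}_1s^{(p)}_{(a,b)}-s^{(p)}_{(a+1,b)}-s^{(p)}_{(a,b+1)}=s^{(p)}_\lambda.\]
The last equality is Pieri's rule, read as a polynomial identity between Jacobi--Trudi determinants. Assume for a contradiction that $\ol\bfS{}^{(p)}_\lambda=\ker\ol\partial$.

Put $\ell=|\mu|-2b=2p-2$. The $p$-path $(0,p-2,0,p-2,0)$ is low. By \eqref{eq:gr}, the weight $0$ space of $(\ol I^b/\ol I^{b+1})_\mu$ is therefore larger than its weight $\ell-2$ space. By \eqref{eq:IO}, both are quotients of $H_\ell(R_\mu)$. So there is $g\in H_\ell(R_\mu)$ such that
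\begin{equation}\label{eq:g}
x^{\ell-1}y\otimes g\ \text{ vanishes in }\ol I^b/\ol I^{b+1},\quad\text{but }x^{p-1}y^{p-1}\otimes g\ \text{ does not.}
\end{equation}
Represent $x^{\ell-1}y\otimes g$ by $f\in I^b_{(a,b+1)}$ of content $\mu$. After subtracting an element of $I^{b+1}$, we have $\ol f=0$. Choose a preimage of $f$ under $\partial$. By our assumption, we can subtract from it an element of $\bfS_\lambda$ with the same reduction. This gives
\[f=\sum_iy_if_i,\qquad f_i\in I^b_{(a,b)},\quad\ol f_i=0.\]
Here we may take $f_i\in H_{\ell-1}(R_{\nu})$, where $\nu$ is obtained from $\mu$ by lowering the $i$-th entry to $p-1$. This content is heavy and admits no low $p$-path. By Proposition~\ref{prop:image} and (F2), $(\ol I^b/\ol I^{b+1})_\nu=\nabla(\ell-1)\otimes H_{\ell-1}(\ol R_\nu)$. So all of $\nabla(\ell-1)\otimes f_i$ vanishes in $\ol I^b/\ol I^{b+1}$.

By \eqref{eq:class}, we have $g=\sum x_if_i$, and
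\[x^{p-1}y^{p-1}\otimes g=\sum_ix_i\cdot\big(x^{p-2}y^{p-1}\otimes f_i\big)\quad\text{in }I^b/I^{b+1}.\]
The right side vanishes in $\ol I^b/\ol I^{b+1}$, contradicting \eqref{eq:g}.
\end{proof}

We have not determined the characters of $\ol\bfS{}^{(q)}_\lambda$ in general for $q>p$, or for three or more rows and odd $p$. In those settings the truncated coordinate ring is no longer a tilting module for the group acting on the rows. Theorem~\ref{thm:limits} shows that a standard monomial theory there will need correction terms even for $q$-spread shapes.

\end{document}
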